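\documentclass[11pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem \ref{thmA}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\ol}{\overline}
\newcommand{\T}{\mathcal{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\hT}{\widehat{\mathcal{T}}}
\newcommand{\hM}{\widehat{\mathcal{M}}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Quilted strips, graph associahedra, and cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{quilted lines, graph associahedra, tubings, cubical subdivision}

\begin{abstract}
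Ma'u proved, by means of toric varieties and their moment maps, that the compactified moduli spaces of marked quilted lines are homeomorphic to graph associahedra. We give an elementary proof. The homeomorphism preserves strata and is explicit in both directions. It comes from comparing the longest gap inside a tube with the shortest gap next to it.
\end{abstract}

\maketitle

\section{Introduction}

Disks with boundary markings are parametrized, after compactification, by associahedra, and this accounts for the $A_\infty$ relations in Floer theory. Ma'u \cite{mau} found the corresponding picture for $A_\infty$ $n$-modules. There the markings lie on $n$ parallel lines, which form a \emph{quilted line}, and the polytopes are among the graph associahedra of Carr and Devadoss \cite{cardev}. This note gives a simpler proof of the main result of \cite{mau}:

\begin{theorem}\label{thmA}
The moduli space $\ol{Q}(n,\br)$ of stable nodal $n$-quilted lines with $\br$ markings is a smooth manifold-with-corners. It admits a homeomorphism onto the graph associahedron of the dual graph $\Gamma(n,\br)$ that takes strata to open faces.
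\end{theorem}

The vertices of the dual graph are the gaps $v$ between consecutive markings, and their lengths $x_v$ are homogeneous coordinates on the open stratum. For a tube $T$ we put
\begin{equation}\label{rho}
\rho_T(x)=\min\left\{1,\ \frac{\max\{x_v : v\in T\}}{\min\{x_w : w \text{ is a neighbor of } T\}}\right\}.
\end{equation}
For $0<s\le 1$, the tubes with $\rho_T<s$ form a tubing, and so name a face of the polytope. The homeomorphism sends $x$ to the average over $s$ of the barycenters of these faces. To prove this we look at the unit cube in each chart. Cutting repeatedly at a longest gap shows that these cubes cover the moduli space. On each cube, every $\rho_T$ is either a coordinate or the constant $1$, and this determines how the cubes are glued.

The proof in \cite{mau} follows the treatment of multiplihedra in \cite{mw}. It builds a projective toric variety from Devadoss's integer realization of the polytope \cite{dev}, identifies the moduli space with the non-negative part of that variety through inequalities between the weights, and applies the moment map theorem. None of these steps is needed here. Of the polytope we use only its face poset, which is its definition. Galashin \cite{gal} proves a parallel theorem for compactified configuration spaces of posets, using the generalized Poincar\'e conjecture. His polytopes include the ones considered here; see \cite[Example 10.4]{mpp}.

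The idea of using cubes is not new. For associahedra it goes back to the metric trees of Boardman and Vogt \cite{bv}, and our last step is the standard cubical subdivision of a simple polytope \cite[\S 2.9]{bp}. The closest precedents are Franz's description of the cubes in the non-negative part of a toric variety \cite[\S 4]{franz} (see \cite{roth} for a simplicial counterpart), and the comparison of cube complexes with real moduli spaces of curves, through charts of the same kind as ours, in \cite{iklpr}. Such cubes are also the Hepp and Speer sectors of Feynman integrals; see \cite{sch}. The cutting procedure is the usual recursive construction of maximal nested sets \cite{post}. On the open stratum, in logarithmic coordinates, Lemma \ref{main} amounts to the known fact that tubings index a complete fan \cite{post,zel}. Our contribution is to observe that \eqref{rho} inverts the cubical parametrization directly, boundary included. As a result we need neither the fan nor any toric geometry, and no result mentioned in this paragraph is assumed.

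Section 2 recalls the moduli spaces and their charts. Section 3 translates them into the language of tubings, checks that the charts form a smooth atlas, and proves the theorem.

\section{Moduli spaces of marked quilted lines}

The objects in this section are those of \cite[\S 2]{mau}. Fix $n\ge 1$ and a non-zero vector $\br=(r_1,\dots,r_n)\in\Z_{\ge0}^n$.

\begin{definition}
An \emph{$n$-quilted line} is a fixed family of $n$ vertical lines in $\C$. The space $Q(n,\br)$ parametrizes choices of distinct markings $z_{i,1},\dots,z_{i,r_i}$, in ascending order on the $i$-th line for each $i$, up to a common vertical translation.
\end{definition}

\subsection{Rays and gaps}
An exponential map turns the lines into $n$ rays issuing from $0$, the ends $-\infty$ and $+\infty$ into $0$ and $\infty$, and translations into dilations. We work in this picture, and write $z_{i,0}$ for the end $-\infty$, whatever the value of $i$. A \emph{gap} is a pair $\{z_{i,j-1},z_{i,j}\}$ with $1\le j\le r_i$. The gaps are the edges of a tree $\Sigma$, which consists of paths of lengths $r_1,\dots,r_n$ joined at $-\infty$.

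\subsection{Bubble trees}
A \emph{nodal $n$-quilted line} is a tree of components joined at nodes. It contains a chain of one or more $n$-quilted lines glued end to end, whose two free ends are again called $\pm\infty$. The other components are disks. They are glued at boundary points into trees, and each such tree is attached at a point on one of the lines in the chain. The $i$-th lines, together with the boundaries of the trees of disks attached to them, carry the markings $z_{i,1},\dots,z_{i,r_i}$, in this order as one travels from $-\infty$ to $+\infty$. The markings, nodes and ends are distinct, and are called \emph{special points}. \emph{Stability} means that every component has at least three of them.

We root the tree at $+\infty$, and on each component we place the special point leading to the root at $\infty$. A quilted component is then a union of rays, taken up to dilation. A disk is a half-plane, taken up to dilation and real translation.

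\subsection{Compactification}
The set $\ol{Q}(n,\br)$ consists of the stable nodal $n$-quilted lines with $\br$ markings, up to these reparametrizations. It is divided into strata by \emph{combinatorial type}, which records the tree and the order of the special points on each line and each disk. A type is \emph{maximal} if it cannot be obtained from another type by contracting edges.

\subsection{Charts}\label{charts}
The paths from the root to the two endpoints of a gap $v$ part on some component, where they arrive at two different special points. We say that $v$ is \emph{visible} on that component, and let $x_v$ be the distance between these two points.

In a maximal type exactly one gap is visible on each component, as Lemmas \ref{cut} and \ref{dict} will confirm. The \emph{ratio chart} of such a type is defined on the strata of all its contractions, and has one coordinate for each node. Let $v$ and $w$ be the gaps visible on the two components that meet at the node, with $w$ on the side of the root. The coordinate is $0$ on strata where the node is still present, and is $x_v/x_w$ on the others. As in \cite{mau}, the topology and the smooth structure of $\ol{Q}(n,\br)$ are defined by these charts. We check in Proposition \ref{atlas} that they form an atlas.

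\section{Connection with graph associahedra}

Let $\Gamma$ be a finite connected simple graph with vertex set $V$. A subset of $V$ is \emph{connected} if it is non-empty and induces a connected subgraph. A \emph{neighbor} of $T\subset V$ is a vertex outside $T$ that is adjacent to a vertex of $T$. Two subsets are \emph{separated} if they are disjoint and no edge joins them.

\begin{definition}[\cite{cardev}]
A \emph{tube} is a connected set $T\subsetneq V$. A \emph{tubing} is a set of tubes, any two of which are nested or separated. The \emph{graph associahedron} $K_\Gamma$ is a convex polytope whose non-empty faces $F_\T$ are indexed by the tubings $\T$, with $F_{\T'}\subseteq F_\T$ if and only if $\T\subseteq\T'$.
\end{definition}

Such a polytope exists by \cite[Theorem 2.6]{cardev}, and any realization will serve.

For a tubing $\T$ put $\hT=\T\cup\{V\}$. The members of $\hT$ containing a given non-empty set form a chain. The \emph{parent} $T^+$ of $T\in\T$ is the smallest member of $\hT$ that strictly contains $T$, and $T$ is a \emph{child} of $T^+$. The \emph{core} of $R\in\hT$ is what remains of $R$ when its children are removed. A vertex lies in the core of the smallest member containing it, and in no other core.

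\begin{lemma}\label{core}
Let $\T$ be a tubing.
\begin{enumerate}
\item A connected set meets the core of the smallest member of $\hT$ containing it. In particular, cores are non-empty.
\item Let $T\in\T$. A member of $\hT$ that contains a neighbor of $T$ contains $T^+$. Some neighbor of $T$ lies in the core of $T^+$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The children of $R\in\hT$ are pairwise separated, so a connected subset of $R$ that misses the core lies in one child.

(2) A member containing a neighbor of $T$ is neither inside $T$ nor separated from it, so it strictly contains $T$, and therefore contains $T^+$. Since $T^+$ is connected it contains a neighbor of $T$, and we have just seen that no smaller member contains this neighbor.
\end{proof}

When the core of $R$ is a single vertex, we call that vertex $v_R$.

\begin{lemma}\label{cut}
Let $\T$ be a tubing and let $x\in(0,\infty)^V$. There is a tubing $\M\supseteq\T$ whose cores are single vertices, and in which
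\[
x_{v_T}\le x_{v_{T^+}}\qquad\text{for all }T\in\M\setminus\T.
\]
In particular, the cores of a maximal tubing are single vertices.
\end{lemma}

\begin{proof}
Suppose that the core $C$ of some $R\in\hT$ has more than one vertex. Choose $v\in C$ with $x_v$ largest, and add to $\T$ those connected components of $R\setminus\{v\}$ that are not already present. An old tube strictly inside $R$ lies in one component and is separated from the others. Any other old tube contains $R$ or is separated from it. So the result is a tubing, in which $C$ has been divided into $\{v\}$, now the core of $R$, and the cores of the new tubes. Repeat until all cores are single vertices.

Let $T$ be a tube added in the step just described. Cores only shrink, so at the end $v_R=v$ and $v_T\in C$. Also $T^+=R$, since a tube strictly between $T$ and $R$ would contain $v$. The inequality follows from the choice of $v$.
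\end{proof}

\subsection{Moduli of quilted lines as graph associahedra}

\begin{definition}
The \emph{dual graph} $\Gamma(n,\br)$ has the gaps as its vertices, two gaps being adjacent when they share an endpoint. Thus the first gaps of the marked lines form a complete graph, and the remaining gaps of each line continue from it in a path.
\end{definition}

From now on $\Gamma=\Gamma(n,\br)$. The next two statements are the preliminaries of \cite{mau}, which we prove in the form we need.

\begin{lemma}\label{dict}
Combinatorial types correspond bijectively to tubings $\T$ of $\Gamma$, and contracting an edge corresponds to deleting a tube. The components correspond to the members of $\hT$, and the gaps visible on a component form its core. The points of the stratum $Q_\T$ are the classes $[\T,x]$ of length vectors $x\in(0,\infty)^V$ under independent rescaling of the cores.
\end{lemma}

\begin{proof}
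Connected sets of gaps are the subtrees of $\Sigma$ with at least one edge. Two of them are nested or separated exactly when their sets of endpoints are nested or disjoint, respectively.

For a component $c$ of a stable nodal quilted line, let $L_c$ be the set of vertices of $\Sigma$ that lie on $c$ or beyond it, as seen from the root. If $c$ is a disk, $L_c$ is a run of consecutive markings of one line. If $c$ is quilted, $L_c$ consists of $-\infty$ and an initial run, possibly empty, from each line. In both cases it is the vertex set of a subtree $T_c$ of $\Sigma$. The sets $L_c$ are pairwise nested or disjoint, and by stability they are distinct and have at least two elements. So the root component gives $V$ and the others give a tubing. A gap is visible on $c$ when $T_c$ is the smallest of these subtrees containing it. Contracting the edge from $c$ towards the root deletes $T_c$.

Conversely, let $\T$ and $x$ be given. For $R\in\hT$, collapse each child of the subtree $R$ to a point. The remaining edges form the core of $R$; give them the lengths $x_v$. Lay the resulting tree along the $n$ rays if $-\infty$ is a vertex of $R$, and along the boundary of a half-plane otherwise. With its vertices and $\infty$ as special points, this is a component, and it is stable because the core is non-empty. Attach the component of each child at the point to which that child was collapsed. This inverts the first construction. Finally, the distances between consecutive special points, up to a common factor, are exactly the invariants of a component under reparametrization.
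\end{proof}

Let $\M$ be a maximal tubing. By Lemma \ref{dict}, its ratio chart has domain $U_\M=\bigcup_{\T\subseteq\M}Q_\T$ and coordinates
\[
\phi_T[\T,x]=
\begin{cases}
0, & T\in\T,\\
x_{v_T}/x_{v_{T^+}}, & T\in\M\setminus\T,
\end{cases}
\]
where $v_T$ and $T^+$ are taken in $\M$.

\begin{proposition}\label{atlas}
The ratio chart is a bijection $U_\M\to[0,\infty)^\M$, with inverse
\begin{equation}\label{pi}
t\longmapsto\bigl[\{S: t_S=0\},\,x\bigr],\qquad x_v=\prod_{S\ni v,\ t_S\neq0}t_S .
\end{equation}
These charts cover $\ol{Q}(n,\br)$, their overlaps are open, and the transition maps are smooth.
\end{proposition}

\begin{proof}
The members of $\hM$ containing $v_R$ are those containing $R$. Writing $\one_S$ for the indicator function of $S$, we get
\begin{equation}\label{delta}
\one_S(v_T)-\one_S(v_{T^+})=\delta_{ST}\qquad(S,T\in\M).
\end{equation}
Hence the point \eqref{pi} has coordinates $t$. Next, for $v\in R\in\hM$ we have the telescoping product
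\begin{equation}\label{tele}
x_v/x_{v_R}=\prod_{S\in\M,\ v\in S\subsetneq R}\phi_S,
\end{equation}
valid whenever no factor vanishes. At a point $[\T,x]$ it applies to each $R\in\hT$ and each $v$ in the $\T$-core of $R$. So the coordinates determine both $\T$ and the ratios within each of its cores, and the chart is injective.

The charts cover because every tubing lies in a maximal one. In the coordinates $t$ of a second maximal tubing $\N$, the overlap $U_\M\cap U_\N$ is the open set where $t_S\ne0$ for all $S\in\N\setminus\M$. There \eqref{pi} and \eqref{delta} give the smooth expression
\[
\phi_T=t_T\prod_{S\in\N\setminus\M}t_S^{\,\one_S(v_T)-\one_S(v_{T^+})}\qquad(T\in\M),
\]
in which $t_T$ is read as $1$ if $T\notin\N$.
\end{proof}

We now assemble the unit cubes. Let $W$ be the space of vectors $t$, with one entry $t_T\in[0,1]$ for every tube of $\Gamma$, such that $\{T:t_T<1\}$ is a tubing. It is the union, over the maximal tubings $\M$, of the closed cubes
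\[
W_\M=\{t : t_T=1\text{ for all }T\notin\M\}\cong[0,1]^\M .
\]
Formula \eqref{pi} defines a map $\pi:W\to\ol{Q}(n,\br)$. Entries equal to $1$ have no effect on the formula, so on $W_\M$ this map is the inverse of the ratio chart. The theorem rests on the following lemma.

\begin{lemma}\label{main}
The map $\pi$ is a homeomorphism. Its inverse is the continuous extension of the map $\rho=(\rho_T)$ defined on $Q(n,\br)$ by \eqref{rho}.
\end{lemma}

\begin{proof}
The map $\pi$ is continuous on each of the finitely many closed cubes, hence continuous. It is surjective by Lemma \ref{cut}. It therefore suffices to show that $\rho$ extends continuously to $\ol{Q}(n,\br)$ and that $\rho\circ\pi$ is the identity.

The function $\rho_T$ is the maximum, over the neighbors $w$ of $T$, of the fractions
\[
\max_{v\in T}x_v\Big/\max_{v\in T\cup\{w\}}x_v .
\]
Fix a chart $U_\M$, let $R$ be the smallest member of $\hM$ containing $T\cup\{w\}$, and scale so that $x_{v_R}=1$. By \eqref{tele}, every $x_v$ in the fraction is a product of chart coordinates. By Lemma \ref{core}(1), $v_R\in T\cup\{w\}$, so the denominator is at least $1$. Thus $\rho_T$ extends continuously to $U_\M$. The extensions agree on overlaps, since $Q(n,\br)$ is dense in every chart.

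By continuity, it is enough to check $\rho(\pi(t))=t$ when $t\in W_\M$ has positive entries. Then $x_v=\prod_{S\ni v}t_S$, with all factors at most $1$. So $x_v\le x_w$ whenever every tube of $\M$ that contains $w$ contains $v$. In particular, $v_R$ is a longest gap of $R$ for each $R\in\hM$.

If $T\in\M$, then $v_{T^+}$ is a shortest neighbor of $T$ by Lemma \ref{core}(2). Hence $\rho_T=\min\{1,x_{v_T}/x_{v_{T^+}}\}=t_T$.

If $T\notin\M$, let $R$ be the smallest member of $\hM$ containing $T$. Then $v_R\in T$ by Lemma \ref{core}(1). Since $R$ is connected and $T\ne R$, some neighbor $w$ of $T$ lies in $R$, and $x_w\le x_{v_R}$. Hence $\rho_T=1=t_T$.
\end{proof}

Write $b(\T)$ for the barycenter of the face $F_\T$. We can now prove the theorem in the following explicit form.

\begin{thmA}
The ratio charts make $\ol{Q}(n,\br)$ a smooth manifold-with-corners, and
\[
h(q)=\int_0^1 b\bigl(\{T:\rho_T(q)<s\}\bigr)\,ds
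\]
is a homeomorphism $\ol{Q}(n,\br)\to K_{\Gamma(n,\br)}$ taking each stratum $Q_\T$ onto the relative interior of $F_\T$.
\end{thmA}

\begin{proof}
We have $h=\beta\circ\pi^{-1}$, where $\beta(t)=\int_0^1b(\{T:t_T<s\})\,ds$ for $t\in W$. The map $\beta$ is continuous, because the bounded integrands for $t$ and $t'$ differ only on a set of length at most $\sum_T|t_T-t'_T|$.

As $s$ runs through $(0,1]$, the set $\{T:t_T<s\}$ runs through a chain of tubings $\T_0\subsetneq\dots\subsetneq\T_k$, on intervals of positive lengths $\lambda_0,\dots,\lambda_k$ with sum $1$. Every such weighted chain comes from exactly one $t\in W$, namely $t_T=\sum_{i:\,T\notin\T_i}\lambda_i$. In these terms
\[
\beta(t)=\lambda_0\,b(\T_0)+\dots+\lambda_k\,b(\T_k).
\]
Each $p\in K_\Gamma$ has exactly one expression of this form; this is barycentric subdivision. Indeed, such a sum lies in the relative interior of $F_{\T_0}$, so $p$ determines $\T_0$. Either $p=b(\T_0)$ and $k=0$, or the ray from $b(\T_0)$ through $p$ meets the relative boundary of $F_{\T_0}$ in a single point. That point determines $\lambda_0$, and it has a unique expression by induction on the dimension of the face.

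So $\beta$ is a continuous bijection from the compact space $W$ to $K_\Gamma$, hence a homeomorphism. By Lemma \ref{main}, so is $h$. It matches strata with open faces, because $\T_0=\{T:t_T=0\}$ is the type of $\pi(t)$. In particular $\ol{Q}(n,\br)$ is compact and Hausdorff, and with the finite atlas of Proposition \ref{atlas} it is a smooth manifold-with-corners.
\end{proof}

\subsection{Special cases: associahedra and permutahedra}

As noted in \cite{mau}, the polytope is an associahedron when at most two lines are marked, since $\Gamma$ is then a path. It is a permutahedron when all $r_i\le1$, since $\Gamma$ is then complete. In the second case the construction is just sorting. If the gaps are numbered so that $x_1\le\dots\le x_m$, then $\rho_{\{1,\dots,k\}}=x_k/x_{k+1}$, and every other $\rho_T$ equals $1$.

\begin{example}
The graph $\Gamma(2,(2,1))$ is a path $u,v,w$, and $W$ is a pentagon made of five squares. At $(x_u:x_v:x_w)=(1:4:2)$ we find $\rho_{\{u\}}=\frac14$ and $\rho_{\{w\}}=\frac12$, while the other three tubes give $1$. The image of this point in the associahedron is
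\[
\tfrac14\,b(\emptyset)+\tfrac14\,b\bigl(\{\{u\}\}\bigr)+\tfrac12\,b\bigl(\{\{u\},\{w\}\}\bigr),
\]
and \eqref{pi} recovers the point as $(\frac14:1:\frac12)$.
\end{example}

\end{document}
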